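# A short proof of the Klimsiak–Rozkosz theorem on semilinear equations with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rozkosz proved existence, uniqueness and regularity of solutions of $-Lu=f(x,u)+\mu$, where $L$ generates a quasi-regular, possibly nonsymmetric Dirichlet form, $f$ is nonincreasing in $u$, and $\mu$ is a smooth measure. Their proof rests on the $L^1$ theory of backward stochastic differential equations (BSDEs). We prove the full theorem with one approximating sequence, which converges pointwise by the maximum principle. We use no stochastic calculus, no BSDE theory, no compactness assumption and no transfer to a regular form. We also obtain sharp constants.

## 1. The theorem

Let $E$ be a metrizable Lusin space, $m$ a $\sigma$-finite Borel measure on $E$, and $(\mathcal E,D(\mathcal E))$ a quasi-regular, not necessarily symmetric Dirichlet form on $L^2(m)$ with generator $L$. Let $(X_t,\mathcal G_t,\mathbb P_x)$ be the associated right process, with lifetime $\zeta$ and cemetery $\partial$. We put $X_\infty=\partial$, and all functions vanish at $\partial$. Write
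$$R_\alpha g(x)=\mathbb E_x\int_0^\infty e^{-\alpha t}g(X_t)\,dt,\qquad R=R_0,\qquad (g,g')=\int gg'\,dm .$$

A positive smooth measure $\nu$ corresponds to a positive continuous additive functional (PCAF) $A^\nu$, which is constant after $\zeta$. For a signed smooth measure $\mu$, put $A^\mu=A^{\mu^+}-A^{\mu^-}$. Its variation process is $A^{|\mu|}$. Put $R\mu(x)=\mathbb E_xA^\mu_\infty$ and $\|\mu\|=|\mu|(E)$.

For $f:E\times\mathbb R\to\mathbb R$, write $f_u(x)=f(x,u(x))$, so that $f_0=f(\cdot,0)$. A *probabilistic solution* of $-Lu=f_u+\mu$ is a quasi-continuous function $u$ such that, quasi-everywhere (q.e.),
$$R|f_u|<\infty\quad\text{and}\quad u=Rf_u+R\mu. \tag{1}$$

The hypotheses are the following.

- **(H1)** $f$ is Borel, and each $f(x,\cdot)$ is continuous and nonincreasing.
- **(H2)** For each $y\in\mathbb R$ and q.e. $x$, $\mathbb P_x$-a.s., $\int_0^t|f(X_s,y)|\,ds<\infty$ for all $t<\zeta$.
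- **(H3)** $w:=R|f_0|+R|\mu|$ is finite $m$-a.e.

The associated BSDE under $\mathbb P_x$ is
$$Y_t=Y_0-\int_0^tf(X_s,Y_s)\,ds-A^\mu_t+M_t,\qquad \lim_{t\to\infty}Y_t=0. \tag{2}$$
A solution is a pair of adapted càdlàg processes, stopped at $\zeta$, such that $Y$ is of class (D), $M$ is a local martingale with $M_0=0$, and the integral converges absolutely.

Let $T_ky=(-k)\vee y\wedge k$. The extended Dirichlet space $\mathcal F_e$ consists of the finite a.e. limits $z$ of $\mathcal E$-Cauchy sequences $z_n\in D(\mathcal E)$, with $\mathcal E(z,z)=\lim\mathcal E(z_n,z_n)$. The form is *transient* if there is a bounded $\gamma\in L^1(m)$, $\gamma>0$ a.e., such that
$$(|z|,\gamma)\le\mathcal E(z,z)^{1/2},\qquad z\in D(\mathcal E). \tag{3}$$

**Theorem 1.** *Put $\Lambda=\|f_0\|_1+\|\mu\|\in[0,\infty]$. In (a)–(c), assume (H1)–(H3).*

**(a)** *There is a probabilistic solution $u$, unique up to an exceptional set. It satisfies $|u|+R|f_u-f_0|\le w$ q.e.*

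**(b)** *For q.e. $x$, equation (2) has exactly one solution under $\mathbb P_x$. It satisfies $Y_t=u(X_t)$, so $u(X)$ is of class (D). Moreover $M$ is a uniformly integrable martingale, and $\mathbb E_x\sup_t|u(X_t)|^q<\infty$ for $0<q<1$.*

**(c)** *If $\Lambda<\infty$, then for every $k>0$ we have $T_ku\in\mathcal F_e$ and*
$$\mathcal E(T_ku,T_ku)+\int|f_u-f_0|\,|T_ku|\,dm\le k\Lambda. \tag{4}$$
*Moreover $\|f_u-f_0\|_1\le\Lambda$, and so $\|f_u\|_1\le2\|f_0\|_1+\|\mu\|$.*

**(d)** *If $f(\cdot,y)\in L^1(m)$ for all $y$, then (H2) holds. If the form is transient and $\Lambda<\infty$, then (H3) holds.*

Condition (H1) is (A1)–(A2) of [KR16], and (H2), (H3) follow from (A3\*), (A4\*) there. So (a) and (b) contain [KR16, Theorem 3.8].

Parts (c) and (d) contain the main regularity result stated in the introduction of [KR16]: for transient forms, $f_u\in L^1$, $T_ku\in\mathcal F_e$ and
$$\mathcal E(T_ku,T_ku)\le k(\|f_0\|_1+2\|\mu\|).$$
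The bound $k(\|f_u\|_1+\|\mu\|)$ of [KR16, Theorem 4.2] is (4) applied to the nonlinearity $(x,y)\mapsto f_u(x)$.

One constant in [KR16] needs correcting. Proposition 3.10(i) and Corollary 4.3 there assert that $\|f_u\|_1\le\|f_0\|_1+\|\mu\|$. Section 7 shows that this can fail and that the factor $2$ in (c) is optimal. The factor $2$ also appears in the later BSDE estimate [KRS, Theorem 2.2].

## 2. Earlier proofs and what is new

The theorem is due to Klimsiak and Rozkosz: [KR13] treats symmetric regular forms and [KR16] the general case. They solve the BSDE in four stages: Lipschitz coefficient, monotone coefficient with bounded data, integrable data, and random horizon. They then show that its solution is a function of $X_t$. In [KR16], quasi-continuity and the $L^1$ bound are imported from [KR13] by the transfer method. The energy bound needs a further double approximation.

The other proofs I know of require more assumptions.

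- Brezis and Strauss [BS] treat $L^1$ data.
- In [KR18], Klimsiak and Rozkosz give a short analytic proof under a sign condition on $f$. It is for symmetric, regular, transient forms and finite measures. It assumes that $\mathcal E$-bounded sequences have a.e. convergent subsequences.
- The fixed-point proofs in [K] and [BH] assume, respectively, a compactness property and the setting of balayage spaces.

The recent paper [KRS] still works through BSDEs.

**What is new** is the proof, together with the sharp form (4) of the estimate. We replace $-L$ by the bounded operator $n(I-nR_n)$ and make three observations about the resulting equation.

1. Its Picard iteration is dominated by a Neumann series with sum $w$. So the data need no truncation, and the a priori bound comes from the triangle inequality.
2. Its solutions $v_n$ are Cauchy at every point, by the maximum principle. So no compactness or coercivity is needed.
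3. Testing the same equation with $T_kv_n$ gives both the $L^1$ bound and the energy bound.

The approximating equation is a variant of the Brezis–Strauss scheme [BS]. Lemma 2 is Hunt's maximum principle with its classical proof. The stopping times in Lemma 3 follow the localization in [KR16]. Testing with truncations is standard [B+], and Lemmas 5 and 6 adapt standard arguments from [MR]. All these lemmas are proved below.

## 3. Standard facts

Besides elementary martingale theory and the Banach–Saks theorem, we use only the following linear facts. Functions on $E$ are universally measurable.

**Right processes** [S]. The process is strong Markov. For $g\ge0$, the function $R_\alpha g$ is $\alpha$-excessive. For a PCAF $B$, the function $\mathbb E_\cdot B_\infty$ is excessive, hence $1$-excessive. If $s$ is $\alpha$-excessive, then $s(X_t)$ is a.s. right-continuous and $nR_{n+\alpha}s\uparrow s$. The minimum of two $\alpha$-excessive functions is $\alpha$-excessive.

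**Dirichlet forms** [MR]. Write $\mathcal E_\alpha=\mathcal E+\alpha(\cdot,\cdot)$ and $\|z\|_{\mathcal E}=\mathcal E_1(z,z)^{1/2}$. By definition this is a Hilbert norm on $D(\mathcal E)$, and $|\mathcal E_1(z,z')|\le\kappa\|z\|_{\mathcal E}\|z'\|_{\mathcal E}$ for some $\kappa$.

- **(D1)** For bounded $g\in L^2$ and $\alpha>0$, the function $R_\alpha g$ is quasi-continuous, lies in $D(\mathcal E)$, and satisfies $\mathcal E_\alpha(R_\alpha g,z)=(g,z)$ for $z\in D(\mathcal E)$. [MR, §§I.2, IV.2–3]
- **(D2)** Countably many quasi-continuous functions are continuous on the sets of a common nest, which can be chosen to avoid a given exceptional set. A quasi-continuous function that vanishes a.e. vanishes q.e. If quasi-continuous functions converge in $\|\cdot\|_{\mathcal E}$, a subsequence converges q.e. to a quasi-continuous version of the limit. [MR, §§III.2–3, IV.3]
- **(D3)** Every exceptional set lies in a Borel exceptional set, necessarily $m$-null, whose complement is invariant for $X$. [MR, §IV.6] Restricting $X$ to this complement gives a right process. We call this *discarding* the set.
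- **(D4)** For $g\ge0$ we have $\mathbb E_mg(X_t)\le\int g\,dm$. In particular $nR_n$ is a contraction of $L^1(m)$. For a positive smooth measure $\nu$, $\lim_{t\downarrow0}t^{-1}\mathbb E_mA^\nu_t=\nu(E)$. [MR, §I.4, Theorem VI.2.4]

## 4. The integral equation

In this section $X$ is any right process, and no Dirichlet form is involved. Let $A^+,A^-$ be PCAFs, and put $A=A^+-A^-$ and $B=A^++A^-$. Assume that $w(x)=\mathbb E_xB_\infty$ is finite for every $x$, and put $h(x)=\mathbb E_xA_\infty$.

For a stopping time $\tau$ and a function $g$ with $R|g|<\infty$, the strong Markov property gives
$$w(X_\tau)=\mathbb E_x[B_\infty\mid\mathcal G_\tau]-B_\tau,\qquad Rg(x)=\mathbb E_x\int_0^\tau g(X_t)\,dt+\mathbb E_xRg(X_\tau). \tag{5}$$
By the first identity, almost every path of $w(X)$ is bounded and tends to $0$.

Call $F\ge0$ *path-integrable* if, for every $x$, $\mathbb P_x$-a.s. $\int_0^tF(X_s)\,ds<\infty$ for all $t<\zeta$.

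**Lemma 2.** *If $R|g|<\infty$, then $Rg\le R(g^+1_{\{Rg>0\}})$.*

*Proof.* Use (5) with $\tau=\inf\{t\ge0:Rg(X_t)\le0\}$. We have $Rg(X_t)>0$ for $t<\tau$, and $Rg(X_\tau)\le0$ by right-continuity. ∎

**Lemma 3.** *Let $0\le e_n\le F$ with $F$ path-integrable, and let $Re_n\le2w$. If $e_n\to0$ pointwise, then $Re_n\to0$ pointwise.*

*Proof.* Let $\tau_j=\inf\{t:\int_0^tF(X_s)\,ds>j\}$. By (5),
$$Re_n(x)\le\mathbb E_x\int_0^{\tau_j}e_n(X_t)\,dt+2\,\mathbb E_x[B_\infty-B_{\tau_j}].$$
Since $\int_0^{\tau_j}F(X_t)\,dt\le j$, the first term tends to $0$ as $n\to\infty$, by dominated convergence. The second tends to $0$ as $j\to\infty$, because $\lim_j\tau_j\ge\zeta$ and $B$ is continuous and constant after $\zeta$. ∎

**Proposition 4.** *Let $\phi:E\times\mathbb R\to\mathbb R$ be Borel, with each $\phi(x,\cdot)$ continuous, nondecreasing and zero at $0$. Suppose that $|\phi(\cdot,y)|$ is path-integrable for every integer $y$. Then there is exactly one function $u$ with*
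$$R|\phi_u|<\infty,\qquad u+R\phi_u=h.$$
*It satisfies $|u|+R|\phi_u|\le w$.*

*Proof.* **Uniqueness.** If $u,u'$ are solutions, then $u-u'=R(\phi_{u'}-\phi_u)$, and $\phi_{u'}-\phi_u\le0$ on $\{u>u'\}$. Lemma 2 gives $u\le u'$. By symmetry $u=u'$.

**The approximating equation.** Fix $n\ge1$ and put
$$P=nR_n,\qquad a=\mathbb E_\cdot\int_0^\infty e^{-nt}\,dA_t,\qquad b=\mathbb E_\cdot\int_0^\infty e^{-nt}\,dB_t .$$
Then $|a|\le b$. The Markov property, Fubini's theorem and induction give
$$P^jb=\mathbb E_\cdot\int_0^\infty e^{-nt}\frac{(nt)^j}{j!}\,dB_t .$$
The same computation applies with $dA^\pm_t$, or $g(X_t)\,dt$ for $g\ge0$, in place of $dB_t$. Summing over $j$, we get
$$\sum_{j\ge0}P^jb=w,\qquad \sum_{j\ge0}P^ja=h,\qquad \sum_{j\ge0}P^jg=g+nRg. \tag{6}$$
In particular $P^Nw=\sum_{j\ge N}P^jb\downarrow0$ as $N\to\infty$.

We solve
$$v_n+\frac{g_n}n=Pv_n+a,\qquad\text{where}\quad g_n=\phi_{v_n}+\frac{v_n}n. \tag{7}$$
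The term $v_n/n$ in $g_n$ serves only to make $v_n$ integrable in Section 6.

Let $J(x,\cdot)$ be the inverse of the increasing bijection $y\mapsto(1+n^{-2})y+\phi(x,y)/n$. The function $J$ is Borel, $J(x,0)=0$, and $J(x,\cdot)$ is Lipschitz with constant $\theta=(1+n^{-2})^{-1}<1$. Equation (7) says that $v_n=J(\cdot,Pv_n+a)$.

Put $v^{(0)}=0$ and $v^{(j+1)}=J(\cdot,Pv^{(j)}+a)$. By induction,
$$|v^{(j+1)}-v^{(j)}|\le\theta^jP^jb.$$
By (6), the iterates are bounded in absolute value by $w$ and converge pointwise. Since $Pw<\infty$, dominated convergence shows that their limit $v_n$ solves (7). Also
$$|v_n|\le\sum_{j\ge0}\theta^jP^jb\le w. \tag{8}$$

The functions $v_n$ and $g_n$ have the same sign, so (7) gives
$$|v_n|+\frac{|g_n|}n=|Pv_n+a|\le P|v_n|+b.$$
Apply $\sum_{j<N}P^j$ first to this inequality and then to (7). The terms containing $v_n$ telescope, and $P^N|v_n|\le P^Nw\to0$. Letting $N\to\infty$ and using (6), we obtain
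$$|v_n|+R|g_n|\le w,\qquad v_n+\frac{g_n}n+Rg_n=h. \tag{9}$$

**Convergence.** By (8),
$$|g_n|\le F:=\phi_w-\phi_{-w}+w.$$
The function $F$ is path-integrable, because $\phi$ is monotone and almost every path of $w(X)$ is bounded by some integer.

For $n,l\ge1$, put $\delta=1/n+1/l$ and
$$e_{n,l}=(g_n-g_l)^+1_{\{Rg_n>Rg_l\}}.$$
Then $e_{n,l}\le2F$ and $Re_{n,l}\le2w$. At a point where $Rg_n>Rg_l$, the identity in (9) gives $v_n<v_l+\delta F$. Let $\omega_x$ be the modulus of continuity of $\phi(x,\cdot)$ on $[-w(x),w(x)]$. Since $\phi(x,\cdot)$ is nondecreasing,
$$e_{n,l}(x)\le\omega_x\big(\delta F(x)\big)+\delta w(x)\longrightarrow0\qquad(n,l\to\infty).$$
Apply Lemma 2, and then Lemma 3 along an arbitrary sequence of pairs with $n,l\to\infty$. This gives
$$Rg_n-Rg_l\le Re_{n,l}\longrightarrow0.$$
Exchanging $n$ and $l$, we see that $Rg_n(x)$ is a Cauchy sequence for every $x$.

By (9) and $|g_n|\le F$, the functions $v_n$ converge pointwise to a function $u$. Hence $g_n\to\phi_u$ pointwise. Fatou's lemma gives $|u|+R|\phi_u|\le w$. So Lemma 3 applies to $|g_n-\phi_u|$, and
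$$R|g_n-\phi_u|\to0\quad\text{pointwise}. \tag{10}$$
Passing to the limit in (9) gives $u+R\phi_u=h$. ∎

## 5. Proof of Theorem 1(a) and (b)

We return to the Dirichlet form. In the next lemma, an exceptional set may already have been discarded.

**Lemma 5.** *A $1$-excessive function $s$ that is finite a.e. is finite q.e. and quasi-continuous.*

*Proof.* The Banach–Saks theorem and (D2), applied to Cesàro means, give the following principle.

> If quasi-continuous functions $z_n$ with $\|z_n\|_{\mathcal E}\le C$ converge q.e. to $z$, then $z$ is quasi-continuous, $z\in D(\mathcal E)$ and $\|z\|_{\mathcal E}\le C$.

Choose a Borel $\chi\in L^2$ with $0<\chi\le1$. Then $\rho=R_1\chi$ is strictly positive, and by (D1) it is a quasi-continuous element of $D(\mathcal E)$.

For $k\in\mathbb N$, the function $s_k=\rho\wedge(s/k)$ is $1$-excessive. So $z_n=nR_{n+1}s_k$ increases to $s_k\le\rho$. By (D1),
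$$\|z_n\|_{\mathcal E}^2=n(s_k-z_n,z_n)\le n(s_k-z_n,\rho)=\mathcal E_1(z_n,\rho)\le\kappa\|z_n\|_{\mathcal E}\|\rho\|_{\mathcal E}.$$
By the principle, $s_k$ is quasi-continuous and $\|s_k\|_{\mathcal E}\le\kappa\|\rho\|_{\mathcal E}$. By the principle again, $\lim_ks_k=\rho1_{\{s=\infty\}}$ is quasi-continuous. It vanishes a.e., hence q.e. Thus $s<\infty$ q.e.

Take a nest $\{K_j\}$ contained in $\{s<\infty\}$ on which $\rho$ and all $s_k$ are continuous. The relatively open sets $K_j\cap\{s_k<\rho\}$, $k\in\mathbb N$, cover $K_j$, and $s=ks_k$ on the $k$-th set. So $s$ is continuous on $K_j$. ∎

**Proof of (a).** Discard the exceptional sets of $A^{\mu^\pm}$. Then $w$ is excessive, so it is finite q.e. by (H3) and Lemma 5. After discarding a further set, $w$ is finite everywhere, and (H2) holds for every starting point and every integer $y$.

Apply Proposition 4 with
$$\phi(x,y)=f_0(x)-f(x,y),\qquad A^\pm_t=\int_0^tf_0^\pm(X_s)\,ds+A^{\mu^\pm}_t .$$
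Here $\mathbb E_\cdot B_\infty$ is the function $w$ of (H3), and $h=Rf_0+R\mu$. So the equation of Proposition 4 is exactly (1), and its estimate is the one in (a). The solution
$$u=Rf_u^+-Rf_u^-+R\mu^+-R\mu^-$$
is quasi-continuous by Lemma 5. We set $u=0$ on the discarded set.

Given another probabilistic solution, discard also the set where it fails to satisfy (1). The uniqueness in Proposition 4 shows that it equals $u$ on the remaining set. ∎

**Proof of (b).** Fix $x$ outside the discarded set. Put
$$Y_t=u(X_t),\qquad C_t=\int_0^tf_u(X_s)\,ds+A^\mu_t,\qquad M_t=Y_t-u(x)+C_t .$$
These processes are right-continuous and constant after $\zeta$. By (1) and the Markov property,
$$M_t=\mathbb E_x[C_\infty\mid\mathcal G_t]-u(x).$$
So $M$ is a uniformly integrable martingale, and $M$ and $Y$ are càdlàg.

By (a) and (5),
$$|Y_t|\le w(X_t)\le\mathbb E_x[B_\infty\mid\mathcal G_t].$$
Hence $Y$ is of class (D) and tends to $0$, so $(Y,M)$ solves (2). Doob's inequality gives $\mathbb P_x(\sup_t|Y_t|>\lambda)\le w(x)/\lambda$. Therefore $\sup_t|Y_t|$ has finite moments of every order $q\in(0,1)$.

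Let $(Y',M')$ be another solution and put $Z=Y-Y'$. Fix $t$ and let $\sigma=\inf\{s\ge t:Z_s\le0\}$. On $[t,\sigma)$, the drift $f(X_s,Y'_s)-f(X_s,Y_s)$ of $Z$ is nonnegative. So $(Z_{s\wedge\sigma})_{s\ge t}$ is a local submartingale of class (D), and hence a uniformly integrable submartingale. Its limit is $Z_\sigma1_{\{\sigma<\infty\}}\le0$, so $Z_t\le0$ a.s. By symmetry and right-continuity, $Y=Y'$. Then (2) gives $M=M'$. ∎

## 6. Proof of Theorem 1(c) and (d)

**Lemma 6.** *Let $v\in L^1(m)$ and $P=nR_n$. Then $z=PT_kv$ belongs to $D(\mathcal E)$, and*
$$\mathcal E(z,z)\le n(v-Pv,T_kv).$$

*Proof.* Put $\xi=T_kv\in L^1\cap L^\infty$ and $r=v-\xi$. By (D1), $z\in D(\mathcal E)$ and
$$\mathcal E(z,z)=n(\xi-z,z)=n(\xi-z,\xi)-n\|\xi-z\|_2^2\le n(\xi-P\xi,\xi).$$
By (D4), $(Pr,\xi)\le k\|r\|_1=(r,\xi)$. Adding $0\le n(r-Pr,\xi)$ proves the lemma. ∎

Suppose that $\Lambda<\infty$, and keep the notation $B,P,a,b$ from above. By the Markov property and (D4), the function $t\mapsto\mathbb E_mA^{|\mu|}_t$ is subadditive. Thus
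$$\mathbb E_mA^{|\mu|}_t\le N\,\mathbb E_mA^{|\mu|}_{t/N}\longrightarrow t\|\mu\|\qquad(N\to\infty).$$
Together with (D4) for $|f_0|$, this gives $\mathbb E_mB_t\le t\Lambda$. Since $b=\int_0^\infty ne^{-nt}\,\mathbb E_\cdot B_t\,dt$, we conclude that
$$n\|b\|_1\le\Lambda. \tag{11}$$
Neither (11) nor the first identity in (6) requires $w$ to be finite.

**Proof of (c).** Let $v_n,g_n$ be the functions from Proposition 4. By (8), (11) and $\theta<1$, we have $v_n\in L^1$. Equation (7) reads
$$n(v_n-Pv_n)=na-g_n.$$
So Lemma 6 and (11) give, for $z_n=nR_nT_kv_n$,
$$\mathcal E(z_n,z_n)+(g_n,T_kv_n)\le n(a,T_kv_n)\le k\Lambda.$$
The functions $g_nT_kv_n$ are nonnegative and converge pointwise to $|\phi_u||T_ku|$. By Fatou's lemma,
$$\limsup_n\mathcal E(z_n,z_n)+\int|\phi_u||T_ku|\,dm\le k\Lambda. \tag{12}$$

Next we show that $z_n\to T_ku$ pointwise. By (9), $u-v_n=g_n/n+R(g_n-\phi_u)$. For $e\ge0$ we have $R_ne\le Re$ and $nR_nRe\le Re$. Hence
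$$|z_n-nR_nT_ku|\le nR_n|v_n-u|\le R_n|\phi_u|+2R|g_n-\phi_u|.$$
The right side tends to $0$, by $R|\phi_u|<\infty$ and (10). Also $nR_nT_ku\to T_ku$, because $T_ku(X_t)$ is bounded and right-continuous at $t=0$.

Apply the Banach–Saks theorem in the Hilbert space obtained by completing $D(\mathcal E)$ for the seminorm $\mathcal E(z,z)^{1/2}$. The Cesàro means of a subsequence of $(z_n)$ are $\mathcal E$-Cauchy, and they converge a.e. to $T_ku$. Thus $T_ku\in\mathcal F_e$ and
$$\mathcal E(T_ku,T_ku)\le\limsup_n\mathcal E(z_n,z_n).$$
With (12), this proves (4).

Finally, divide (4) by $k$ and let $k\downarrow0$. Since $|T_ku|/k\uparrow1_{\{u\ne0\}}$ and $f_u=f_0$ on $\{u=0\}$, we get $\|f_u-f_0\|_1\le\Lambda$. ∎

**Proof of (d).** If $f(\cdot,y)\in L^1$, then $R_1|f(\cdot,y)|$ is $1$-excessive and integrable. It is finite q.e. by Lemma 5, which gives (H2).

Now assume (3) and $\Lambda<\infty$. The functions $w_N=\sum_{j<N}P^jb$ are integrable, increase to $w$, and satisfy $w_N-Pw_N\le b$ a.e. By (3), Lemma 6 and (11),
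$$\big(nR_n(w_N\wedge k),\gamma\big)\le(k\Lambda)^{1/2}.$$
Let $N\to\infty$ and then $n\to\infty$. Since $w\wedge k$ is excessive, monotone convergence gives $(w\wedge k,\gamma)\le(k\Lambda)^{1/2}$. Therefore
$$\int_{\{w=\infty\}}\gamma\,dm\le(\Lambda/k)^{1/2}\quad\text{for every }k>0,$$
and $w<\infty$ a.e. ∎

## 7. Two remarks

**The constants are sharp.** Let $E=\{1,2\}$ with counting measure, and let
$$\mathcal E(u,v)=(u_1-u_2)(v_1-v_2)+u_2v_2 .$$
This is a transient Dirichlet form. Take $\mu=0$, $f(1,y)=1$ and $f(2,y)=-cy$ with $c>0$. Then $\Lambda=\|f_0\|_1=1$, and the equation is
$$u_1-u_2=1,\qquad 2u_2-u_1=-cu_2 .$$
Its solution is $u_2=1/(1+c)$, $u_1=1+u_2$. Hence
$$\|f_u\|_1=1+\frac c{1+c}.$$
This exceeds $\|f_0\|_1+\|\mu\|=1$ and tends to $2\|f_0\|_1$ as $c\to\infty$. For $k=1/(1+c)$, the left side of (4) equals $k^2+k(1-k)=k\Lambda$, so (4) is an equality.

**Semi-Dirichlet forms.** The proofs of (a) and (b) do not use (D4). The form enters only through (D1)–(D3) and the sector condition. These hold for regular lower bounded semi-Dirichlet forms [O], once $\mathcal E_1$, $R_1$ and $1$-excessive functions are replaced by their analogues of a sufficiently large order. So the same proof gives [KR16, Theorem 5.4].
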